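# Photon–axion conversion driven by axion dark matter, to all orders in the mixing and without coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillating axion dark matter opens a ladder of photon–axion resonances in a magnetized plasma. Existing analytic results treat one resonance at a time or work at lowest order in the mixing. We solve the passage through the whole ladder to all orders in the resonance strengths, with an error $O[(m_aL)^{-1/2}]$ for a smooth path of length $L$, and obtain the broadband Stokes parameters in closed form. With two substitutions, the same formulas give the mean signal for a Gaussian background whose coherence length is far shorter than the formation length of a resonance. Coherence across a resonance is therefore unnecessary, although its loss lowers the saturated conversion from $1$ to $1/2$. For an arbitrary waveform, including overlapping resonances, we prove a nonperturbative upper bound on the band-averaged conversion and show that a coherent drive attains it. We illustrate the results in a blazar jet.

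---

*Introduction.* A wave crossing a modulated, inhomogeneous medium meets a sequence of resonances, and the transmitted signal depends on how they combine. Light in a magnetized halo of axion dark matter (DM) is such a system. The magnetic field mixes photons with axions [1], while the oscillating background rotates their polarization [2]. Yao, Bi, Yin, and Huang [3] showed that the two effects together produce a resonance whenever the dispersion mismatch is a multiple of the axion mass $m_a$. The mechanism is related to phase matching by a modulated magnetic field [4].

Reference [3] derives the Rabi probability for an isolated resonance and the weak-coupling amplitude for one crossing. It requires the DM to be coherent over the formation length, and it computes polarization numerically. A sequel classifies isolated sideband crossings and discusses their level shifts and their role in an inhomogeneous plasma [5]. Sun, Wu, and Yun [6] apply the mechanism to a second, heavier axion, using formulas of leading order in the mixing and a numerical domain model for finite coherence.

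We go beyond these treatments in three ways. First, we derive the full three-level transfer matrix for any number of crossings, with all phases and an error estimate, and reduce it to closed-form Stokes parameters. Second, we show that the resonances survive when the coherence condition of Ref. [3] fails, and we obtain their mean strength to all orders. Third, we bound the conversion with no assumption on the waveform of the background or the separation of the resonances.

The first two results build on established ideas. The single-crossing probability is that of Landau and Zener [7]. Products of crossing matrices are widely used in driven systems [8], and interference between static crossings has been discussed for axions and dark photons [9]. Saturation at $1/2$ is known for a two-level crossing with fast noise [10], and was recently found for DM-driven neutrino conversion at constant detuning [11]. Ensemble-averaged photon–axion transfer has been studied for random magnetic fields [12]. Our contribution here is the controlled solution of the DM-driven three-level problem. The third result localizes the trace formula of the Zakharov–Shabat–Manakov problem [13] to an observing band. It borrows the idea of estimating a transmission coefficient away from the real axis [14], and it turns the first-order Fourier formalism of Ref. [15] into a nonperturbative bound.

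*Transfer through the resonance ladder.* We adopt the propagation equation of Ref. [3], which omits absorption, plasma Faraday rotation, and vacuum birefringence. For $\Psi=(A_\perp,A_\parallel,a)^T$ it reads

$$
\partial_z\Psi=i\begin{pmatrix}\Delta_\gamma&i\,\partial_z\theta&0\\-i\,\partial_z\theta&\Delta_\gamma&\Delta_{\rm B}\\0&\Delta_{\rm B}&\Delta_a\end{pmatrix}\Psi .\tag{1}
$$

Here $\Delta_\gamma=-\omega_{\rm pl}^2/2\omega$, $\Delta_a=-m_a^2/2\omega$, and $\Delta_{\rm B}=g_{a\gamma}B_{\rm T}/2$. The angle $\theta(z)=g_{a\gamma}\bar a(t_0+z,z)/2$ samples the background along a ray emitted at time $t_0$. We define

$$
\lambda=\frac1\omega,\qquad \mu=\frac{\omega_{\rm pl}^2-m_a^2}{2},\qquad \Delta=\Delta_a-\Delta_\gamma=\lambda\mu,\qquad s(z)=\int_0^z\mu\,dz',
$$

and assume $\mu>0$ on $[0,L]$, so that there is no static level crossing. The substitution $\Psi=[e^{i\int\Delta_\gamma}e^{-i\theta\sigma_y}\oplus e^{i\int\Delta_a}]\Phi$ gives, exactly,

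$$
\partial_z\Phi=iH\Phi,\qquad H=e^{i\lambda s}\sum_{\nu=\perp,\parallel}G_\nu|\nu\rangle\langle a|+{\rm h.c.},\qquad \mathbf G=\Delta_{\rm B}(\sin\theta,\cos\theta).\tag{2}
$$

Let $S$ be the propagator from $0$ to $L$. The total conversion probability is $P=1-|S_{aa}|^2=P_{\perp\to a}+P_{\parallel\to a}$.

Consider first a coherent background, $\theta=\alpha(z)\cos[m_az+\varphi(z)]$, with $\alpha=g_{a\gamma}\sqrt{\rho_{\rm DM}/2}/m_a$. Its $n$th harmonic couples the axion to the polarization $\nu_n$, which is $\perp$ for odd $n$ and $\parallel$ for even $n$. The coupling and detuning are

$$
g_n=(-1)^{\lfloor n/2\rfloor}\Delta_{\rm B}J_n(\alpha)e^{-in\varphi},\qquad \delta_n=\Delta-nm_a .\tag{3}
$$

Our $n$ has the opposite sign to that of Ref. [3]. We assume that the zeros of the detunings are simple and interior, $0<z_1<\dots<z_K<L$. Crossing $j$ has order $n_j$, slope $\partial_z\Delta=\varsigma_j\beta_j$ with $\varsigma_j=\pm1$ and $\beta_j>0$, and formation length $\beta_j^{-1/2}$. Its strength is

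$$
\tau_j=\frac{2\pi\Delta_{\rm B}^2w_{n_j}}{\beta_j}\bigg|_{z_j},\qquad w_n=J_n^2(\alpha).\tag{4}
$$

Our expansion parameter is $h=1/(m_aL)$. We take $h\to0$ while holding $\Delta/m_a$, $\Delta_{\rm B}\sqrt{L/m_a}$, $\alpha$, and $\varphi$ fixed as smooth functions of $z/L$. Every $\tau_j$ then stays fixed and may be large. The plasma profile need not be monotonic.

Under these assumptions, we prove in the Supplemental Material that

$$
S=W_KS_KW_{K-1}\cdots W_1S_1W_0+O(h^{1/2}).\tag{5}
$$

The matrix $S_j$ leaves one polarization unchanged and acts on the pair $(\nu_{n_j},a)$ as

$$
S_j=\begin{pmatrix}e^{-\tau_j/2}&u_j\\-u_j^*&e^{-\tau_j/2}\end{pmatrix},\qquad u_j=i\sqrt{1-e^{-\tau_j}}\;e^{i\eta_j},\tag{6}
$$

$$
\eta_j=\lambda s(z_j)-n_jm_az_j+\arg g_{n_j}(z_j)+\varsigma_j\Big[\frac\pi4+\arg\Gamma\Big(1+\frac{i\tau_j}{2\pi}\Big)\Big].
$$

Between crossings the propagation is diagonal:

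$$
W_j=\exp\Big[i\int dz\sum_{n\in\mathbb Z}\frac{|g_n|^2}{\delta_n}N_n\Big],\qquad N_n=|a\rangle\langle a|-|\nu_n\rangle\langle\nu_n| .\tag{7}
$$

The integral runs from $z_j+\beta_j^{-1/2}$ to $z_{j+1}-\beta_{j+1}^{-1/2}$, with outermost limits $0$ and $L$. These phases are of the same order in $h$ as the $\tau_j$. The nonresonant harmonics, which a rotating-wave approximation discards, therefore affect the polarization at leading order.

A broadband measurement simplifies Eq. (5). Define the fluxes $F_i=|\Phi_i|^2$ and the co-rotating Stokes parameters $I=F_\perp+F_\parallel$, $Q=F_\parallel-F_\perp$, and $U+iV=2\Phi_\perp\Phi_\parallel^*$. The rotation back to fixed axes leaves $I$ and $V$ unchanged.

Expanding Eq. (5) gives a sum over histories, each specifying the stretches traveled as an axion. We assume that distinct photon-to-photon histories have distinct columns $\int\mu\,dz$ over those stretches throughout the band. This is automatic for $K\le2$. After both sides are integrated over a fixed smooth passband, we obtain, up to $O(h^{1/2})$,

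$$
\begin{pmatrix}F_\perp\\F_\parallel\\F_a\end{pmatrix}_{\!\rm out}=M_K\cdots M_1\begin{pmatrix}F_\perp\\F_\parallel\\0\end{pmatrix}_{\!\rm in},\qquad (U+iV)_{\rm out}=e^{-\tau/2+i\chi}\,(U+iV)_{\rm in}.\tag{8}
$$

The matrix $M_j$ exchanges a fraction $p_j$ of the fluxes $F_{\nu_{n_j}}$ and $F_a$, and

$$
p_j=1-e^{-\tau_j},\qquad \tau=\sum_j\tau_j,\qquad \chi={\rm PV}\!\int_0^L dz\,\Delta_{\rm B}^2\sum_{n\in\mathbb Z}\frac{(-1)^nw_n}{\Delta-nm_a}.\tag{9}
$$

None of these coefficients depends on the DM phase. That phase enters only through the polarization rotations at the two ends of the path.

*Propagation without coherence.* Virialized DM is a random field. We model $\theta$ as a zero-mean Gaussian process with

$$
\langle\theta(z)\theta(z')\rangle=\sigma(z)\sigma(z')\,k\Big(\frac{z-z'}{\ell}\Big)\cos m_a(z-z'),\qquad \sigma^2=\frac{g_{a\gamma}^2\rho_{\rm DM}}{4m_a^2}.\tag{10}
$$

Here $\rho_{\rm DM}$ is the mean density, smooth on the scale $L$, and $\ell$ is the coherence length. The function $k$ is smooth, even, and positive definite, with $k(0)=1$ and support in $[-1,1]$.

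We take $h\to0$ at fixed $m_a\ell$. The ratio of $\ell$ to the formation length then tends to zero, which is opposite to the regime of Ref. [3]. The mean Stokes parameters obey closed rate equations, Eqs. (S9) and (S10), with error $O(h^{1/2})$. For nonrelativistic DM we subsequently take $m_a\ell\to\infty$. The solution is then again Eq. (8), with the substitutions

$$
w_n\to e^{-\sigma^2}I_n(\sigma^2),\qquad p_j\to\tfrac12\big(1-e^{-2\tau_j}\big)\tag{11}
$$

in Eqs. (4) and (9), where $I_n$ is a modified Bessel function. No band average or condition on the columns is needed in this case.

The new weight is the average of $J_n^2(\alpha)$ over a Rayleigh-distributed amplitude. In both regimes $p_j=\tau_j+O(\tau_j^2)$, so losing phase coherence does not reduce the mean conversion at a weak crossing. The resonance becomes lower and wider, but its area is unchanged and the plasma gradient sweeps across all of it. Coherence matters at strong crossings, where it raises the limiting conversion from $1/2$ to $1$.

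*A bound for arbitrary backgrounds.* The preceding solutions leave out intermediate coherence lengths, overlapping resonances, and irregular profiles. We now let $\theta(z)$ be any measurable function, which also accommodates a twisting magnetic field. We require only that $\Delta_{\rm B}$, $\mu$, and $1/\mu$ be bounded, and we take no limit in $h$.

The first-order probability is

$$
P_1(\lambda)=\Big|\int_0^L\mathbf G\,e^{i\lambda s}dz\Big|^2 .
$$

Both $P$ and $P_1$ are even in $\lambda$, so what follows also holds with $|\mu|$ when $\mu$ is negative throughout, as for the heavy axion of Ref. [6]. Let an overbar denote the average over real $\lambda$ with the passband

$$
f(\lambda)=\frac1{2\Lambda}\,{\rm sech}^2\frac{\lambda-\lambda_0}{\Lambda},\qquad R=\frac{\lambda_0}{\Lambda}.
$$

Suppose that $\Delta_{\rm B}\le\Delta/4R$ along the path, with $\Delta$ evaluated at $\lambda_0$. This restricts the local mixing angle but not the accumulated conversion. Then

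$$
\overline{-\ln(1-P)}=\overline{P_1}-Z+\mathcal E,\qquad Z\ge0,\qquad |\mathcal E|\le\mathcal E_0\equiv5.1\,R^3\!\int_0^L\frac{\Delta_{\rm B}^4}{\Delta^3}\,dz .\tag{12}
$$

The term $Z$ is a sum over complex zeros of $S_{aa}$, given in Eq. (S15). As $\Delta_{\rm B}$ is scaled up from zero, $Z$ vanishes until complete conversion first occurs at some real $\lambda$. Jensen's inequality turns Eq. (12) into

$$
\overline P\le1-\exp\big(-\overline{P_1}-\mathcal E_0\big).\tag{13}
$$

A first-order calculation thus bounds the true conversion even when $\overline{P_1}>1$.

The bound is asymptotically sharp. Taking $h\to0$ and then $R\to\infty$ gives $\mathcal E_0\to0$ and $\overline{P_1}\to\tau$. A coherent background with at most one crossing per polarization has $\overline P\to1-e^{-\tau}$, and so attains it. For the Gaussian field (10), with the weights of Eq. (11), the same limit gives $\langle\overline P\rangle\le1-e^{-\tau}$ for every coherence length $\ell\gg m_a^{-1}$.

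*Blazar 3C 279 as a worked example.* We use the uniform-density benchmark of Ref. [3], including its energy prescription. It has $m_a=10^{-22}\,$eV, $g_{a\gamma}=5\times10^{-11}\,{\rm GeV}^{-1}$, $\rho_{\rm DM}=1\,{\rm GeV\,cm^{-3}}$, and a conical jet of length $L=1\,$kpc. Then $\Delta_{\rm B}=b/r$ and $\Delta=A/r^2$, with $b\simeq19.1$, $A\simeq9.2\times10^5\,$pc, and $\alpha\simeq0.98$. The crossings lie at $r_n=\sqrt{A/nm_a}$. Neglecting the inner radius, Eqs. (4) and (9) give

$$
\tau_n=\frac{\pi b^2r_nw_n}{A},\qquad 
\chi=\frac{b^2}{A}\Big\{w_0L+\sum_{n\ge1}(-1)^nw_nr_n\Big[\arctan\frac L{r_n}+\frac12\ln\Big|\frac{L+r_n}{L-r_n}\Big|\Big]\Big\}.\tag{14}
$$

The numbers below are evaluations of these asymptotic formulas. The relevant small quantities are $(m_ar_1)^{-1/2}\simeq0.016$ and $\Delta_{\rm B}/\Delta\lesssim0.02$.

We find $\tau_1\simeq0.057$, $\tau_2\simeq0.0026$, and $\chi\simeq0.21$. The first value agrees with the ratio $|g_1|^2/\beta\simeq0.009$ quoted in Ref. [3]. The first resonance converts a fraction $p_1\simeq0.055$, and the incoherent formula (11) at the same mean density still gives $0.044$. With a magnetic field five times stronger, the first-order probability would be $1.4$, whereas Eq. (9) gives $p_1\simeq0.76$.

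Now take unit incident intensity, with linear polarization $\Pi_L$ at an angle $\psi$ to the field. Equation (8) gives the broadband circular polarization

$$
V=V_0\sin2\big[\psi+\alpha\cos(m_at_0+\varphi_a)\big],\qquad V_0=\Pi_Le^{-\tau/2}\sin\chi ,\tag{15}
$$

where $\varphi_a$ is the DM phase at the source. For $\Pi_L=0.3$ we have $V_0\simeq6\%$, and the signal repeats every $1.3\,$yr in the source frame. For a uniformly distributed phase,

$$
\langle V\rangle=V_0J_0(2\alpha)\sin2\psi,\qquad \langle V^2\rangle=\tfrac12V_0^2\big[1-J_0(4\alpha)\cos4\psi\big].\tag{16}
$$

These are closed forms for the phase statistics of $V$, whose normalized version $V/I$ is sampled numerically in Ref. [3].

The solution also separates resonant from nonresonant signatures. The $n=0$ term contributes $0.24$ to $\chi\simeq0.21$. Broadband circular polarization in this benchmark is therefore mostly the known nonresonant retardance [16], reduced by $J_0^2(\alpha)$.

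The resonances show up more directly in initially unpolarized light, which acquires $Q/I\simeq+2.7\%$. This sign is opposite to that produced by static conversion. Such light also acquires circular polarization, as noted in Ref. [3]. Equation (5) shows that it takes the form of spectral fringes, with amplitude $1.2\%$ and spacing $\delta\lambda/\lambda\simeq0.4\%$, which cancel in a broad filter.

*Conclusions.* Passage through the DM-driven resonance ladder can be solved to all orders in the resonance strengths. The broadband polarization is fixed by one strength per crossing and a single retardance. The same description gives the mean signal when the background loses coherence within each resonance, and Eq. (13) bounds the conversion for any waveform.

The closed forms assume a fixed field direction and smooth profiles. We have proved the order of their error but have not evaluated its profile-dependent constant. When the coherence and formation lengths are comparable, we have an upper bound rather than a closed-form probability. The blazar example concerns one idealized ray and is not an exclusion limit.

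*Data availability.* No data were generated and no simulations were performed.

**References**

[1] G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).

[2] D. Harari and P. Sikivie, Phys. Lett. B **289**, 67 (1992).

[3] R.-M. Yao, X.-J. Bi, P.-F. Yin, and Q.-G. Huang, arXiv:2601.02115.

[4] H. Seong, C. Sun, and S. Yun, arXiv:2308.10925.

[5] R.-M. Yao, X.-J. Bi, P.-F. Yin, and Q.-G. Huang, arXiv:2607.02232.

[6] C. Sun, S.-Y. Wu, and S. Yun, arXiv:2611.32906.

[7] L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. A **137**, 696 (1932).

[8] M. Wubs *et al.*, New J. Phys. **7**, 218 (2005); S. N. Shevchenko, S. Ashhab, and F. Nori, Phys. Rep. **492**, 1 (2010); T. N. Ikeda, S. Tanaka, and Y. Kayanuma, arXiv:2202.04973.

[9] S. Mukherjee, R. Khatri, and B. D. Wandelt, arXiv:1801.09701; N. Brahma, A. Berlin, and K. Schutz, arXiv:2308.08586.

[10] Y. Kayanuma, J. Phys. Soc. Jpn. **54**, 2037 (1985); V. L. Pokrovsky and N. A. Sinitsyn, Phys. Rev. B **67**, 144303 (2003).

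[11] V. Brdar and D. S. Chattopadhyay, arXiv:2609.30255.

[12] A. Mirizzi and D. Montanino, JCAP **12** (2009) 004; W. Chiba, R. Jinno, and K. Nomura, arXiv:2610.11346.

[13] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

[14] H. Koch and D. Tataru, Duke Math. J. **167**, 3207 (2018); R. Killip, M. Vişan, and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

[15] M. C. D. Marsh, J. H. Matthews, C. Reynolds, and P. Carenza, arXiv:2107.08040.

[16] L. Maiani, R. Petronzio, and E. Zavattini, Phys. Lett. B **175**, 359 (1986); R.-M. Yao, X.-J. Bi, J.-W. Wang, and P.-F. Yin, Phys. Rev. D **107**, 043031 (2023).

[17] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Sec. 9.246.

[18] G. C. Papanicolaou and S. R. S. Varadhan, Commun. Pure Appl. Math. **26**, 497 (1973).

---

# Supplemental Material

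We first derive the transfer matrix and its broadband average. We then treat the Gaussian background, prove the bound, and collect the details of the jet example.

## I. Transfer Matrix for a Coherent Background

Set $x=z/L$, and let a prime denote $d/dx$ in this section. Inserting $e^{i\alpha\cos\phi}=\sum_ki^kJ_k(\alpha)e^{-ik\phi}$ into Eq. (2) gives

$$
\Phi'=i\mathsf H\Phi,\qquad \mathsf H=h^{-1/2}\sum_k\big[c_ke^{i\phi_k/h}|\nu_k\rangle\langle a|+{\rm h.c.}\big],\tag{S1}
$$

where $c_k=g_k\sqrt{L/m_a}$, $d_k=\delta_k/m_a$, and $\phi_k=\int_0^xd_k$. These functions are independent of $h$. Since $|J_k(\alpha)|\le|\alpha/2|^{|k|}/|k|!$, all sums below converge uniformly together with their derivatives.

We use two facts repeatedly. First, $\phi_k-\phi_l=(l-k)x$ has no stationary point for $k\neq l$. Second, by Duhamel's formula, adding a term of norm $O(h^{1/2})$ to a Hermitian generator changes the propagator on $[0,1]$ by $O(h^{1/2})$.

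Divide $[0,1]$ into finitely many fixed intervals, each containing one crossing in its interior. It suffices to treat one interval $[x_-,x_+]$, with a crossing of order $n$ at $x_*$. A path without crossings is the special case $\mathsf H_0=0$ below.

### A. Separating the resonant term

Because the zero of $d_n$ is simple, there is a smooth coordinate $\xi(x)$, with $\xi'>0$ on the whole interval, such that

$$
\phi_n(x)-\phi_n(x_*)=\varsigma\xi^2/2,\qquad d_n=\varsigma\xi\xi' .
$$

Define

$$
\hat c(x)=c_n(x_*)\frac{\xi'(x)}{\xi'(x_*)},\qquad \mathsf H_0=h^{-1/2}\big[\hat c\,e^{i\phi_n/h}|\nu_n\rangle\langle a|+{\rm h.c.}\big].\tag{S2}
$$

The difference $\mathsf H-\mathsf H_0$ has coefficients $\tilde c_n=c_n-\hat c$ and $\tilde c_k=c_k$ for $k\ne n$. Since $\tilde c_n(x_*)=0$, every ratio $\tilde c_k/d_k$ is smooth on the interval, including at the crossing.

### B. Eliminating the remaining terms

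The operator

$$
X=h^{1/2}\sum_k\Big[\frac{\tilde c_k}{d_k}e^{i\phi_k/h}|\nu_k\rangle\langle a|-{\rm h.c.}\Big]
$$

satisfies $X=O(h^{1/2})$ and $X'=i(\mathsf H-\mathsf H_0)+O(h^{1/2})$. Put $\Phi=(1+X)\Phi_1$ and use $(1+X)^{-1}=1-X+O(h)$. Then

$$
\Phi_1'=i\big[\mathsf H_0+\mathsf HX-X\mathsf H_0+O(h^{1/2})\big]\Phi_1 .\tag{S3}
$$

The operator $\mathsf HX-X\mathsf H_0$ is a Fourier series in $e^{ix/h}$ with smooth, $h$-independent coefficients. Using $c_n^*\tilde c_n+\tilde c_n^*\hat c=|c_n|^2-|\hat c|^2$, its zero mode is

$$
E=\sum_{k\ne n}\frac{|c_k|^2}{d_k}N_k+\frac{|c_n|^2-|\hat c|^2}{d_n}N_n ,\tag{S4}
$$

which is real, diagonal, and smooth.

Integration by parts shows that $Y=i\int_{x_-}^x(\mathsf HX-X\mathsf H_0-E)$ is $O(h)$. The substitution $\Phi_1=(1+Y)\Phi_2$ therefore removes the nonzero modes, at a cost $\|\mathsf H_0\|\,\|Y\|=O(h^{1/2})$:

$$
\Phi_2'=i\big[\mathsf H_0+E+O(h^{1/2})\big]\Phi_2 .
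$$

Next put $\Phi_2=e^{i\Theta}\psi$ with $\Theta=\int_{x_*}^xE$. This removes $E$ and adds $\Theta_{aa}-\Theta_{\nu_n\nu_n}$ to the phase in $\mathsf H_0$. The added phase vanishes at $x_*$, so it equals $\varsigma\xi\zeta$ for a smooth function $\zeta$. With $t=(\xi+h\zeta)/\sqrt h$,

$$
\frac{\varsigma\xi^2}{2h}+\varsigma\xi\zeta=\frac{\varsigma t^2}{2}+O(h),\qquad t'=h^{-1/2}\xi'+O(h^{1/2}).
$$

Up to a further error $O(h^{1/2})$, the other polarization decouples and

$$
\frac{d\psi_\nu}{dt}=i\gamma e^{i\varsigma t^2/2}\psi_a,\qquad \frac{d\psi_a}{dt}=i\gamma^*e^{-i\varsigma t^2/2}\psi_\nu,\qquad \gamma=\frac{c_ne^{i\phi_n/h}}{\xi'}\bigg|_{x_*}.\tag{S5}
$$

Since $\xi'(x_*)^2=|d_n'(x_*)|$, we have $\kappa\equiv|\gamma|^2=\tau_j/2\pi$.

### C. Connecting across the resonance

Equation (S5) is the Landau–Zener system [7]. Its solutions behave as $\psi=|t|^{i\varsigma\kappa N_n}C_\pm+O(1/|t|)$ for $t\to\pm\infty$. For $\varsigma=1$, the solution with $C_-=|a\rangle$ is

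$$
\psi_\nu=-\gamma\,e^{i\pi\varrho/4}e^{it^2/4}D_\varrho(-te^{-i\pi/4}),\qquad \varrho=i\kappa-1 .
$$

The parabolic cylinder function obeys $D_\varrho(y)\sim y^\varrho e^{-y^2/4}$ at $\arg y=-\pi/4$. At $\arg y=3\pi/4$ it obeys [17]

$$
D_\varrho(y)\sim y^\varrho e^{-y^2/4}-\frac{\sqrt{2\pi}}{\Gamma(-\varrho)}e^{i\pi\varrho}y^{-\varrho-1}e^{y^2/4}.
$$

The first term fixes the outgoing axion amplitude and the second the outgoing photon amplitude. The case $\varsigma=-1$ follows by complex conjugation. In both cases,

$$
C_{+,a}=e^{-\pi\kappa},\qquad C_{+,\nu}=\frac{i\gamma\sqrt{2\pi}\,e^{i\varsigma\pi/4-\pi\kappa/2}}{\Gamma(1-i\varsigma\kappa)} .\tag{S6}
$$

The connection matrix lies in SU(2), which fixes its other column. With $|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$, it equals the matrix $S_j$ of Eq. (6).

At the ends of the interval $|t|$ is of order $h^{-1/2}$. The propagator across the interval is therefore $e^{i\Theta_+}S_je^{-i\Theta_-}+O(h^{1/2})$, where

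$$
\Theta_\pm=\Theta(x_\pm)+\varsigma\kappa N_n\ln\frac{|\xi(x_\pm)|}{\sqrt h}.\tag{S7}
$$

Now $|\hat c|^2/d_n=\varsigma\kappa\,\xi'/\xi$. The logarithmic term is thus the integral of $|\hat c|^2N_n/d_n$ from the point $\xi=\pm\sqrt h$ to $x_\pm$, and it cancels the subtraction in Eq. (S4). That point lies at $z_j\pm\beta_j^{-1/2}[1+O(h^{1/2})]$, and the integral of $E$ between it and $x_*$ is $O(h^{1/2})$. Hence

$$
\Theta_\pm=\int_{z_j\pm\beta_j^{-1/2}}^{Lx_\pm}dz\sum_k\frac{|g_k|^2}{\delta_k}N_k+O(h^{1/2}).
$$

Multiplying the propagators of all intervals proves Eq. (5).

## II. Broadband Stokes Parameters

Let the passband be smooth, independent of $h$, and supported in a compact range of $\lambda/\lambda_0$ on which the assumptions of Eq. (5) hold. The incident Stokes parameters are taken to be smooth there. The error in Eq. (5) is uniform on this range.

Each history in the expansion of Eq. (5) carries a rapid phase

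$$
\Omega=\sum\pm\big[\lambda s(z_j)-n_jm_az_j\big],
$$

with a minus sign where a photon becomes an axion and a plus sign where it converts back. Each bracket is stationary with respect to $z_j$. Therefore $d\Omega/d\lambda=\sum\pm s(z_j)$, which is the column traversed as an axion.

By assumption, $\lambda\,d\Omega/d\lambda$ differs between any two histories by an amount of order $1/h$. The remaining factors are bounded, and by Eqs. (S6) and (S7) their derivatives with respect to $\ln\lambda$ are $O(|\ln h|)$. One integration by parts in $\lambda$ then shows that each cross term contributes $O(h|\ln h|)$.

Only the product of each history with itself remains. There are two kinds.

* A history containing conversions has a definite initial polarization, set by its first conversion, and a definite final polarization, set by its last. It contributes to the fluxes only.
* The history without conversions has a diagonal Jones matrix, and it alone transmits $\Phi_\perp\Phi_\parallel^*$.

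The sum of squared moduli over histories is the product of the matrices with entries $|(S_j)_{ik}|^2$, which are the $M_j$. Flux conservation fixes $F_a$.

For the history without conversions, each crossing multiplies $\Phi_\perp\Phi_\parallel^*$ by $e^{-\tau_j/2}$. The $W_j$ supply the phase $\int dz\sum_n(-1)^n|g_n|^2/\delta_n$, with a symmetric window omitted around each crossing. This equals $\chi+O(h^{1/2})$, which proves Eq. (8).

## III. Gaussian Background with Finite Coherence

This is a weak-coupling limit of a standard type [18], for which the finite correlation range allows a short direct proof. Use units $m_a=1$ and write $\epsilon=h^{1/2}$. The path has length $\epsilon^{-2}$. Since $|\mathbf G|=\Delta_{\rm B}$, we have $\|H\|=O(\epsilon)$ uniformly over realizations. Constants may depend on $\ell$.

### A. Equation for the mean

The density matrix obeys $\partial_z\rho=\mathcal L\rho$, with $\mathcal L=i[H,\cdot\,]$. Split $\mathcal L$ into its mean $\mathcal L_0$ and its fluctuation $\mathcal L_1$. For $z\ge2\ell$,

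$$
\rho(z)=\rho(z-\ell)+\int_{z-\ell}^z\mathcal L(z')\,dz'\;\rho(z-2\ell)+O(\epsilon^2).
$$

Uncorrelated jointly Gaussian variables are independent. Thus $\mathcal L_1(z)$ is independent of $\rho(z-\ell)$, and $\mathcal L_1(z)\mathcal L(z')$ is independent of $\rho(z-2\ell)$. This remains true if the incident state depends on $\theta(0)$. It follows that

$$
\partial_z\langle\rho\rangle=(\mathcal L_0+\mathcal K)\langle\rho\rangle+O(\epsilon^3),\qquad \mathcal K=\int_0^\ell\langle\mathcal L_1(z)\mathcal L_1(z-u)\rangle\,du .\tag{S8}
$$

Since $\mathcal L_0$ generates unitary evolution and $\mathcal K=O(\epsilon^2)$, the remainder accumulates to $O(\epsilon)$. The initial stretch $z<2\ell$ also contributes $O(\epsilon)$.

The mean Hamiltonian couples $\parallel$ to $a$ with strength $\Delta_{\rm B}e^{-\sigma^2/2}$ and has no crossing. By the argument of Sec. I, its propagator agrees up to $O(\epsilon)$ with that of the diagonal Hamiltonian $\Delta_{\rm B}^2e^{-\sigma^2}N_0/\Delta$. Duhamel's formula lets us make this replacement in Eq. (S8).

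In $\mathcal K$, freezing the slow profiles over the distance $\ell$ costs $O(\epsilon^4)$. With $C(u)=\sigma^2k(u/\ell)\cos m_au$, Gaussian averaging gives the autocovariances of $G_\perp$ and $G_\parallel$:

$$
\mathcal C_\perp=\Delta_{\rm B}^2e^{-\sigma^2}\sinh C,\qquad \mathcal C_\parallel=\Delta_{\rm B}^2e^{-\sigma^2}(\cosh C-1).
$$

Their cross-covariance vanishes by the symmetry $\theta\to-\theta$. Terms of $\mathcal K$ proportional to $e^{\pm2i\lambda s}$ contribute $O(\epsilon^2)$ after integration by parts, because $\Delta$ is bounded away from zero. With $B_\nu=|\nu\rangle\langle a|$, the remaining terms are

$$
\mathcal K\rho=-\sum_\nu\int_0^\ell du\,\mathcal C_\nu(u)\Big\{e^{i\Delta u}[B_\nu,[B_\nu^\dagger,\rho]]+e^{-i\Delta u}[B_\nu^\dagger,[B_\nu,\rho]]\Big\}.
$$

Taking matrix elements, the mean fluxes and Stokes parameters satisfy

$$
\partial_zF_\nu=-2\,{\rm Re}\,\Sigma_\nu\,(F_\nu-F_a),\qquad \partial_z(U+iV)=-(\Sigma_\perp+\Sigma_\parallel^*)(U+iV),\tag{S9}
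$$

with $F_\perp+F_\parallel+F_a$ conserved and

$$
\Sigma_\perp=\int_0^\ell\mathcal C_\perp e^{i\Delta u}du,\qquad \Sigma_\parallel=\int_0^\ell\mathcal C_\parallel e^{i\Delta u}du+\frac{i\Delta_{\rm B}^2e^{-\sigma^2}}{\Delta}.\tag{S10}
$$

### B. Narrow lines

The expansion $e^{y\cos\phi}=\sum_nI_n(y)e^{-in\phi}$ gives

$$
\Sigma_\nu=\Delta_{\rm B}^2e^{-\sigma^2}\sum_{n:\,\nu_n=\nu}\int_0^\infty I_n\big[\sigma^2k(u/\ell)\big]\,e^{i\delta_nu-0^+u}\,du .
$$

The Taylor coefficients of $I_n$ are nonnegative, so $I_n(\sigma^2k)$ is positive definite and each term has a nonnegative real part. As $m_a\ell\to\infty$, the $n$th term tends, as a distribution in $z$, to

$$
\Delta_{\rm B}^2\,e^{-\sigma^2}I_n(\sigma^2)\Big[\pi\,\delta_{\rm D}(\delta_n)+i\,{\rm PV}\frac1{\delta_n}\Big],
$$

where $\delta_{\rm D}$ is the Dirac function.

The rates $2\,{\rm Re}\,\Sigma_\nu$ thus concentrate at the crossings, with integrals $\tau_j$. Across crossing $j$, Eq. (S9) preserves $F_\nu+F_a$ and multiplies $F_\nu-F_a$ by $e^{-2\tau_j}$. The exchanged fraction is therefore $(1-e^{-2\tau_j})/2$. Also $\int(\Sigma_\perp+\Sigma_\parallel^*)\,dz\to\tau/2-i\chi$. This proves Eq. (11).

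## IV. Proof of the Bound

Use $s$ as the coordinate, and set $\mathbf q=\mathbf G/\mu$ and $q_{\max}=\sup|\mathbf q|$. The hypothesis of Eq. (12) is $q_{\max}\le\Lambda/4$. Norms $\|\cdot\|_p$ are taken with respect to $ds$.

Let $T(\lambda)=S_{aa}(-\lambda)$. Conjugating Eq. (2) and reversing the sign of $\Phi_a$ shows that $T=S_{aa}^*$ for real $\lambda$, so $|T|^2=1-P$ there.

The Dyson series shows that $T$ is entire. For ${\rm Im}\,\lambda\ge0$, its term of order $2k$ is bounded by $\|\mathbf q\|_1^{2k}/(2k)!$. The Riemann–Lebesgue lemma then gives $T\to1$ as $|{\rm Re}\,\lambda|\to\infty$, uniformly for $0\le{\rm Im}\,\lambda\le\Lambda$.

### A. Estimate away from the real axis

For the solution that defines $T$, write the photon components as $ie^{-i\lambda s}\mathbf v\,\Phi_a$. Then

$$
\partial_s\mathbf v=i\lambda\mathbf v+\mathbf q+(\mathbf q\cdot\mathbf v)\mathbf v,\qquad \mathbf v(0)=0,\qquad \ln T=-\int\mathbf q\cdot\mathbf v\,ds .\tag{S11}
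$$

With $y={\rm Im}\,\lambda$, this implies

$$
\partial_s|\mathbf v|\le-y|\mathbf v|+q_{\max}(1+|\mathbf v|^2).
$$

If $y>2q_{\max}$, the right side is negative at $|\mathbf v|=1$, so $\mathbf v$ stays bounded and $T\neq0$. Hence $T$ has finitely many zeros $\lambda_j$ in the open upper half-plane, all with ${\rm Im}\,\lambda_j\le\Lambda/2$. On the line $y=\Lambda$, the same inequality gives $|\mathbf v|\le2-\sqrt3$.

On that line, let $\mathcal G$ denote convolution with $e^{i\lambda s}$ restricted to $s>0$. By Young's inequality its norm on every $L^p$ is at most $1/\Lambda$. Equation (S11) becomes $\mathbf v=\mathcal G\mathbf q+\mathcal G[(\mathbf q\cdot\mathbf v)\mathbf v]$, so

$$
\|\mathbf v\|_4\le\frac{\|\mathbf q\|_4}{\Lambda}+\frac{2-\sqrt3}{4}\|\mathbf v\|_4,\qquad\text{and hence}\qquad \|\mathbf v\|_4^2\le1.15\,\frac{\|\mathbf q\|_4^2}{\Lambda^2}.
$$

Define $\mathcal B(\lambda)=\int\mathbf q\cdot\mathcal G\mathbf q\,ds$. This function is entire and bounded in the upper half-plane, and $2\,{\rm Re}\,\mathcal B=P_1$ on the real axis. On the line $y=\Lambda$, Hölder's inequality gives

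$$
|\ln T+\mathcal B|\le\frac{\|\mathbf q\|_4}{\Lambda}\,\big\||\mathbf q||\mathbf v|^2\big\|_{4/3}\le\frac{\|\mathbf q\|_4^2\|\mathbf v\|_4^2}{\Lambda}\le1.15\,\frac{\|\mathbf q\|_4^4}{\Lambda^3}.\tag{S12}
$$

### B. Return to the real axis

The passband $f$ is analytic for $|y|<\pi\Lambda/2$ and decays exponentially along horizontal lines. It has the primitive $\mathcal F=\frac12\tanh[(\lambda-\lambda_0)/\Lambda]$.

Let $b_j=(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$, counting zeros with multiplicity. Then $\ln(T/\prod_jb_j)$ is analytic for $y>0$, with at most integrable logarithmic singularities on the real axis, where $|b_j|=1$. Shifting the contour gives

$$
\int_{\mathbb R}f\ln|T|^2d\lambda=2\,{\rm Re}\int_{\mathbb R+i\Lambda}f\Big(\ln T-\sum_j\ln b_j\Big)d\lambda .\tag{S13}
$$

The choice of branches does not affect the real part, because $f$ integrates to one on either line.

Complex conjugation maps the integral of $f\ln b_j$ over $\mathbb R+i\Lambda$ to minus its integral over $\mathbb R-i\Lambda$. Writing $\ln b_j=-\int_{\lambda_j^*}^{\lambda_j}d\zeta/(\lambda-\zeta)$ and applying Cauchy's formula between the two lines, we find

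$$
2\,{\rm Re}\int_{\mathbb R+i\Lambda}f\ln b_j\,d\lambda=2\pi i\int_{\lambda_j^*}^{\lambda_j}f\,d\zeta=-4\pi\,{\rm Im}\,\mathcal F(\lambda_j).\tag{S14}
$$

Set $(\lambda_j-\lambda_0)/\Lambda=x_j+iy_j$, so that $0<y_j\le\frac12$. Then

$$
Z\equiv4\pi\sum_j{\rm Im}\,\mathcal F(\lambda_j)=2\pi\sum_j\frac{\sin2y_j}{\cosh2x_j+\cos2y_j}\ge0 .\tag{S15}
$$

The integral of $f\mathcal B$ can be shifted back to the real axis. Equations (S13) and (S14) then give the identity in Eq. (12), with

$$
\mathcal E=-2\,{\rm Re}\int_{\mathbb R+i\Lambda}f\,(\ln T+\mathcal B)\,d\lambda .
$$

To bound $\mathcal E$ we use Eq. (S12) together with

$$
\int_{\mathbb R+i\Lambda}|f|\,|d\lambda|=\int_{-\infty}^\infty\frac{dx}{\cosh2x+\cos2}=\frac2{\sin2}<2.2,\qquad \frac{\|\mathbf q\|_4^4}{\Lambda^3}=R^3\int_0^L\frac{\Delta_{\rm B}^4}{\Delta^3}dz .
$$

Since $2\times2.2\times1.15<5.1$, this proves Eq. (12). Convexity of $-\ln(1-P)$ gives Eq. (13).

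When $\mathbf q$ is scaled up from zero, the zeros in the upper half-plane move continuously and stay in a bounded region. They can enter only through the real axis, where a zero means $P=1$. Thus $Z=0$ until that first happens.

### C. Sharpness

Fourier transforming the passband gives

$$
\overline{P_1}=\iint dz\,dz'\,\mathbf G(z)\cdot\mathbf G(z')\,e^{i\lambda_0(s-s')}\,\frac{\pi\Lambda(s-s')/2}{\sinh[\pi\Lambda(s-s')/2]}.\tag{S16}
$$

The kernel decays exponentially once $u=z-z'$ exceeds about $R/\Delta$ in magnitude. As $h\to0$, dominated convergence therefore lets us freeze the slow profiles over this range.

For a coherent background, the terms of $\mathbf G(z)\cdot\mathbf G(z')$ that oscillate with $z$ at fixed $u$ integrate to zero in the limit, leaving $\Delta_{\rm B}^2\sum_nw_ne^{-inm_au}$. For the Gaussian background, the mean product is $\Delta_{\rm B}^2e^{-\sigma^2+C(u)}$. It tends to the same expression, with the weights of Eq. (11), whenever $m_a\ell\to\infty$, whatever the ratio of $\ell$ to the formation length. In both cases, with an ensemble mean understood in the second,

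$$
\overline{P_1}\;\to\;2\pi\sum_n\int_0^L\frac{\Delta_{\rm B}^2w_n}{\mu}\,f\Big(\frac{nm_a}{\mu}\Big)dz\;\xrightarrow{R\to\infty}\;\tau .\tag{S17}
$$

In this limit $\Delta_{\rm B}/\Delta=O(h^{1/2})$ and $\mathcal E_0=O(R^3h)$, so Eq. (13) applies and its right side tends to $1-e^{-\tau}$. For the Gaussian case, Jensen's inequality is applied to the band and the ensemble together.

Finally, suppose the background is coherent and each polarization has at most one crossing. Then only one history leads from $a$ to $a$, and Eq. (5) gives $|S_{aa}|^2\to e^{-\tau}$ near $\lambda_0$. Since $0\le P\le1$ in the tails of the band, $\overline P\to1-e^{-\tau}$, and the bound is attained.

## V. The Conical Jet

The benchmark of Ref. [3] has $B_0=0.5\,$G and $n_{e,0}=5\times10^3\,{\rm cm^{-3}}$ at $r_0=0.5\,$pc, with $\omega=(1.9/13)\,$eV. In length units, $m_a\simeq15.6\,{\rm pc}^{-1}$, $r_1\simeq243\,$pc, and $b^2/A\simeq3.95\times10^{-4}\,{\rm pc}^{-1}$.

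The slope at a crossing is $2A/r_n^3$, which gives $\tau_n$. Harmonic $n$ contributes $(-1)^nw_nb^2\,{\rm PV}\!\int dr/(A-nm_ar^2)$ to $\chi$, and pairing $n$ with $-n$ gives Eq. (14).

The coherent weights are $w_0\simeq0.599$, $w_1\simeq0.188$, and $w_2\simeq0.0123$, so $\chi\simeq0.237-0.028+0.001$. The Gaussian field has $\sigma^2=\alpha^2/2\simeq0.48$ and $w_1\simeq0.153$.

The column of a history is proportional to $\sum_n\pm\sqrt n$, with equally many signs of each kind. Suppose that two histories using only $n\le8$ have equal columns, and let $e_n$ be the differences of their coefficients. Square roots of distinct squarefree integers are linearly independent over the rationals, so

$$
e_3=e_5=e_6=e_7=0,\qquad e_1=-2e_4,\qquad e_2=-2e_8 .
$$

The last crossing, $n=1$, can only be a reconversion, so $|e_1|\le1$ and hence $e_1=e_4=0$. The condition $\sum e_n=0$ then gives $e_2=e_8=0$. Equal columns therefore require a conversion at $n\ge9$. Such terms are negligible here because $J_9(0.98)<10^{-8}$.

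In the co-rotating basis the incident polarization angle is $\psi+\theta(0)$. Thus $U_{\rm in}=\Pi_L\sin2[\psi+\theta(0)]$, which gives Eq. (15). The average $\langle e^{iy\cos\phi}\rangle=J_0(y)$ gives Eq. (16).

For unpolarized light we keep the crossings $n=2$ and $n=1$. Equation (8) gives $Q=(p_1-p_2-p_1p_2)/2\simeq0.026$ and $I\simeq0.97$. At a single wavelength, the history $\parallel\to a\to\perp$ interferes with the unconverted one, giving

$$
|U+iV|=\sqrt{p_1p_2(1-p_2)}\simeq0.012 .
$$

Its phase advances by $(\sqrt2-1)m_ar_1\simeq1.6\times10^3$ per unit $\ln\lambda$, which gives the fringe spacing quoted in the main text.
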